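# The Landau–Kolmogorov problem on an interval in the Taikov case and beyond: all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, under the constraints $\|f\|_2\le\delta$ and $\|f^{(r)}\|_s\le1$ on a compact interval, the supremum of $|f^{(k)}(t)|$ is largest exactly when $t$ is an endpoint. This holds for all $0\le k<r$, $1\le s\le\infty$ and $\delta>0$. The case $s=2$ is Skorokhodov's Karlin-type conjecture, previously known for $r\le2$. We deduce all sharp additive inequalities and solve the associated Stechkin and optimal recovery problems. By an independent argument we also prove, for all orders, Skorokhodov's stronger conjecture on the eigenfunctions of $(-1)^rD^{2r}$.

## 1. Introduction

All functions are real, and $\|\cdot\|_s$ is the norm of $L_s=L_s(0,1)$. Statements on other intervals follow by an affine change of variable. Let $L_s^r$ be the space of $f$ with $f^{(r-1)}$ absolutely continuous and $f^{(r)}\in L_s$. Let $\mathcal P_m$ be the space of polynomials of degree at most $m$, with $\mathcal P_{-1}=\{0\}$. Throughout, $0\le k<r$ are integers, $1\le s\le\infty$, and $1/s+1/s'=1$.

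For $\delta>0$ put
$$
\Omega_t(\delta)=\sup\{|f^{(k)}(t)|:\ f\in L_s^r,\ \|f\|_2\le\delta,\ \|f^{(r)}\|_s\le1\},\qquad
\Omega(\delta)=\sup_{0\le t\le1}\Omega_t(\delta).
$$
The Landau–Kolmogorov problem asks for $\Omega(\delta)$ and for the sharp constants in
$$
\|f^{(k)}\|_\infty\le A\|f\|_2+B\|f^{(r)}\|_s,\qquad f\in L^r_s. \tag{1}
$$

### Previous results

The case $s=2$ is called the Taikov case. It was solved on the line by Taikov [11], and on the half-line by Gabushin and Kalyabin (see [4]). On an interval, the best results known to me are those of Skorokhodov [9]. For $s=2$ he found $\Omega_t$ for every $t$ and made two conjectures.

* **Conjecture K.** $\Omega(\delta)=\Omega_0(\delta)$, and the sharp constants in (1) are those of the corresponding inequality for $|f^{(k)}(0)|$.
* **Conjecture E.** Every nonzero solution of
$$
(-1)^r\varphi^{(2r)}=\lambda\varphi,\qquad \varphi^{(j)}(0)=\varphi^{(j)}(1)=0\quad(0\le j<r) \tag{2}
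$$
satisfies $\|\varphi^{(r+k)}\|_\infty=|\varphi^{(r+k)}(0)|$.

He showed that E implies K, and proved both for $r\in\{1,2\}$. For $r\ge3$ he obtained the sharp form of (1) only for the least possible $A$ and $k\in\{r-2,r-1\}$.

For $s\ne2$, the only solved case I know is $k=r-1$, $s=1$, due to Burenkov (see the survey in [9]). The analogous problem for polynomials was solved by Labelle [6]. Conjecture K is modelled on Karlin's conjecture [5] for uniform norms (see [8]), which we do not address.

### New results

The first theorem moves any point to the endpoint without increasing either norm.

**Theorem 1.** For each $k\ge0$ there is a strongly continuous family of linear operators $T_t:L_2\to L_2$, $0\le t\le1$, with $\|T_t\|\le1$ and the following property. For all $r>k$, $1\le s\le\infty$ and $f\in L_s^r$, we have $T_tf\in L_s^r$ and
$$
(T_tf)^{(k)}(0)=f^{(k)}(t),\qquad \|(T_tf)^{(r)}\|_s\le\kappa\|f^{(r)}\|_s .
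$$
Here $\kappa=\kappa(t,k,r,s)\le1$, and $\kappa<1$ for $0<t<1$.

Let $\mathcal U$ be the set of $u\in L_2^r$ such that $u^{(r-k-1)}(0)=1$ and all the other values $u^{(j)}(0)$, $u^{(j)}(1)$ with $0\le j<r$ vanish. It contains the polynomial
$$
u_*(x)=\frac{x^{r-k-1}}{(r-k-1)!}\cdot\frac{(r+k)!}{k!\,(r-1)!}\int_x^1v^k(1-v)^{r-1}\,dv
$$
of degree $2r-1$. Indeed, $u_*$ has an $r$-fold zero at $1$ and equals $x^{r-k-1}/(r-k-1)!+O(x^r)$ near $0$. Put
$$
M=\frac{(r+k)!}{k!\,(r-k-1)!\,\sqrt{2k+1}},\qquad
(S_uf)(t)=(-1)^{k+1}\int_0^1u^{(r)}\,T_tf\,dx\quad(u\in\mathcal U).
$$

**Theorem 2.** Let $0\le k<r$, $1\le s\le\infty$ and $\delta>0$.

**(a)** We have $\Omega_t(\delta)<\Omega_0(\delta)$ for $0<t<1$, and
$$
\Omega(\delta)=\Omega_0(\delta)=\Omega_1(\delta)=\min_{u\in\mathcal U}\big(\delta\|u^{(r)}\|_2+\|u\|_{s'}\big).
$$

**(b)** Inequality (1) holds with some finite $B$ if and only if $A\ge M$. The least such $B$ is the same as for the inequality at $t=0$, and equals
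$$
B(A)=\min\{\|u\|_{s'}:\ u\in\mathcal U,\ \|u^{(r)}\|_2\le A\}.
$$
In particular, the following inequality is sharp:
$$
\|f^{(k)}\|_\infty\le M\|f\|_2+\|u_*\|_{s'}\|f^{(r)}\|_s. \tag{3}
$$

**(c)** (Stechkin's problem.) For $A\ge M$, with the infimum taken over linear operators,
$$
\inf_{\|S\|_{L_2\to L_\infty}\le A}\ \sup_{\|f^{(r)}\|_s\le1}\|f^{(k)}-Sf\|_\infty=B(A).
$$
The infimum is attained by $S_u$, where $u$ is a minimizer in (b).

**(d)** (Optimal recovery.) With the infimum taken over all maps $\Phi:L_2\to L_\infty$,
$$
\inf_\Phi\ \sup\{\|f^{(k)}-\Phi(g)\|_\infty:\ \|f^{(r)}\|_s\le1,\ \|f-g\|_2\le\delta\}=\Omega(\delta).
$$
The infimum is attained by $S_u$, where $u$ is a minimizer in (a).

The case $s=2$ of (a) and (b) proves Conjecture K. Combined with the formula for the endpoint value in [9, Theorem 1], it completes the Taikov case: for all $k<r$,
$$
\Omega(\delta)=\delta\|u_\lambda^{(r)}\|_2+\|u_\lambda\|_2 .
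$$
Here $u_\lambda\in\mathcal U$ solves $(-1)^ru^{(2r)}+\lambda u=0$, and $\lambda>0$ is determined by $\|u_\lambda^{(r)}\|_2=\delta\lambda\|u_\lambda\|_2$.

As an example outside the Taikov case, (3) with $s=\infty$ reads
$$
\|f^{(k)}\|_\infty\le\frac{(r+k)!}{k!\,(r-k-1)!\sqrt{2k+1}}\,\|f\|_2+\frac{r!\,(r+k)!}{k!\,(r-k)!\,(2r)!}\,\|f^{(r)}\|_\infty .
$$

The third theorem proves Conjecture E, in a strict form.

**Theorem 3.** If $\varphi\not\equiv0$ solves (2) and $0\le k<r$, then
$$
\|\varphi^{(r+k)}\|_\infty=|\varphi^{(r+k)}(0)|=|\varphi^{(r+k)}(1)|.
$$
If $r\ge2$, this maximum is attained at no interior point.

Moving a maximum to the boundary by a norm-one operator is a familiar device in Nikolskii inequalities for polynomials, where generalized translations are used [1, 3]. Our operator is different: it averages dilations about $t$, and this is what controls the higher derivatives. The duality in Section 3 is standard and goes back to Stechkin [10] and Gabushin [2]. Section 4 uses a chain of auxiliary functions in the spirit of Sonin's method [7]. For $r=2$ that chain reduces to the identity used in [9].

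## 2. Proof of Theorem 1

Fix $k$ and $t$, and put $n=k+1$, $\alpha=1-t$, $\beta=t$.

### An identity for beta distributions

For integers $a,b\ge1$, let $\mathrm{Beta}(a,b)$ be the law on $[0,1]$ with density proportional to $x^{a-1}(1-x)^{b-1}$. Let $\mathrm{Beta}(0,b)$ and $\mathrm{Beta}(a,0)$ be the point masses at $0$ and $1$, respectively. Take independent random variables
$$
V\sim\mathrm{Beta}(n,n),\qquad W\sim\sum_{j=0}^n\binom nj\alpha^j\beta^{n-j}\,\mathrm{Beta}(j,n-j),
$$
and set $\Theta=W-\beta\in[-\beta,\alpha]$. Then $\Theta\ne0$ almost surely. If $0<t<1$, both signs of $\Theta$ have positive probability.

**Lemma 4.** The variables $V\Theta$ and $V-\beta$ have the same distribution.

*Proof.* For $X\sim\mathrm{Beta}(a,b)$ and $\xi,\eta>0$ we have the classical Euler integral
$$
\mathbb E\,\big(\xi X+\eta(1-X)\big)^{-a-b}=\xi^{-a}\eta^{-b}. \tag{4}
$$
It is trivial if $ab=0$. Otherwise it follows from the substitution $v=\xi x/(\xi x+\eta(1-x))$.

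For $-1<z<1$ take $\xi=1-\alpha z$ and $\eta=1+\beta z$. Then
$$
1-z(x-\beta)=\xi x+\eta(1-x),\qquad \alpha\eta+\beta\xi=1 .
$$
By (4), $\mathbb E(1-z(V-\beta))^{-2n}=(\xi\eta)^{-n}$.

On the other hand, $1-zV\Theta=(1-z\Theta)V+(1-V)$. Apply (4) first to $V$ and then to each component of the law of $W$:
$$
\mathbb E(1-zV\Theta)^{-2n}=\mathbb E(1-z\Theta)^{-n}
=\sum_{j=0}^n\binom nj\frac{\alpha^j\beta^{n-j}}{\xi^j\eta^{n-j}}
=\Big(\frac\alpha\xi+\frac\beta\eta\Big)^n=(\xi\eta)^{-n}.
$$
Comparing Taylor coefficients at $z=0$ shows that the two bounded variables have the same moments. ∎

### The operator

Let $\Pi$ be the orthogonal projection of $L_2$ onto $\mathcal P_{k-1}$. For $f\in C^k[0,1]$ define $F=T_tf\in C^k[0,1]$ by
$$
F^{(k)}(x)=\mathbb E\,f^{(k)}(t+\Theta x),\qquad \Pi F=\Pi f. \tag{5}
$$
This makes sense because $t+\Theta x\in[0,1]$. It determines $F$ uniquely and linearly in $f$. Clearly $F^{(k)}(0)=f^{(k)}(t)$.

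### The bound for higher derivatives

Let $f\in L_s^r$. For $0<\theta\le\alpha$, a change of variable gives
$$
\|f^{(r)}(t+\theta\,\cdot)\|_s\le|\theta|^{-1/s}\|f^{(r)}\|_{L_s(t,1)}.
$$
For $-\beta\le\theta<0$ the same holds with $(0,t)$ in place of $(t,1)$.

We may differentiate (5) under the expectation up to order $r-1$. Fubini's theorem, justified by the case $s=1$ of the last bound, then shows that $F^{(r-1)}$ is absolutely continuous and that
$$
F^{(r)}(x)=\mathbb E\big[\Theta^{r-k}f^{(r)}(t+\Theta x)\big]\quad\text{a.e.}
$$
If $r-k-1/s>0$, Minkowski's inequality gives the required estimate with
$$
\kappa=\max(t,1-t)^{r-k-1/s}.
$$
The only other case is $r=k+1$, $s=1$. There
$$
\|F^{(r)}\|_1\le\mathbb P(\Theta>0)\,\|f^{(r)}\|_{L_1(t,1)}+\mathbb P(\Theta<0)\,\|f^{(r)}\|_{L_1(0,t)},
$$
so we may take $\kappa=\max\{\mathbb P(\Theta>0),\mathbb P(\Theta<0)\}$. In both cases $\kappa\le1$, and $\kappa<1$ for $0<t<1$.

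### The $L_2$ bound

For $f\in C^k[0,1]$ and $0\le a<b\le1$, let $R=R_f^{a,b}$ be $f$ minus its best approximation from $\mathcal P_{k-1}$ in $L_2(a,b)$. Put
$$
d_f(a,b)=\int_a^bR^2\,dy,\qquad m_f(a,b)=\frac1{k!}\int_a^bf^{(k)}(y)(y-a)^k(b-y)^k\,dy .
$$

**Lemma 5.** The functions $d_f$ and $m_f$ are of class $C^1$, and
$$
\partial_bd_f=R(b)^2,\qquad \partial_ad_f=-R(a)^2,
$$
$$
\partial_bm_f=(b-a)^kR(b),\qquad \partial_am_f=-(a-b)^kR(a).
$$

*Proof.* Consider the Legendre polynomial
$$
Q(y)=\frac1{k!}\frac{d^k}{dy^k}\big[(y-a)^k(y-b)^k\big].
$$
It is orthogonal to $\mathcal P_{k-1}$ on $(a,b)$, and $Q(b)=(b-a)^k$, $Q(a)=(a-b)^k$. Its leading coefficient does not depend on $a$ or $b$. Integration by parts gives $m_f=\int_a^bfQ=\int_a^bRQ$.

By the normal equations, the coefficients of the best approximation are $C^1$ in $(a,b)$. The derivatives of $R$ and $Q$ with respect to $a$ or $b$ belong to $\mathcal P_{k-1}$, so they are orthogonal on $(a,b)$ to both $R$ and $Q$. Hence only the boundary terms remain when we differentiate $\int_a^bR^2$ and $\int_a^bRQ$. ∎

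For $0<x\le1$ we compare $F$ on $[0,x]$ with $f$ on
$$
[a(x),b(x)]=[t-\beta x,\ t+\alpha x].
$$
Both intervals have length $x$, and both equal $[0,1]$ when $x=1$. With $c=k!/(2k+1)!$, a change of variable gives
$$
m_f(a(x),b(x))=c\,x^{2k+1}\,\mathbb E f^{(k)}\big(t+x(V-\beta)\big),
$$
$$
m_F(0,x)=c\,x^{2k+1}\,\mathbb EF^{(k)}(xV)=c\,x^{2k+1}\,\mathbb Ef^{(k)}(t+xV\Theta).
$$
By Lemma 4 these are equal for every $x$. Differentiating the equality by Lemma 5 and dividing by $x^k$, we obtain
$$
R_F^{0,x}(x)=\alpha R_f^{a,b}(b)+(-1)^k\beta R_f^{a,b}(a),\qquad a=a(x),\ b=b(x).
$$
Since $\alpha+\beta=1$, convexity and Lemma 5 give
$$
\frac d{dx}d_F(0,x)=R_F^{0,x}(x)^2\le\alpha R_f^{a,b}(b)^2+\beta R_f^{a,b}(a)^2=\frac d{dx}d_f(a(x),b(x)).
$$
Both $d_F(0,x)$ and $d_f(a(x),b(x))$ tend to $0$ as $x\to0$. Integrating up to $x=1$ yields
$$
\|F-\Pi F\|_2\le\|f-\Pi f\|_2 .
$$
Since $\Pi F=\Pi f$, it follows that $\|F\|_2\le\|f\|_2$.

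Thus $T_t$ extends by density to a contraction of $L_2$. If $f$ is a polynomial, then by (5) $T_tf$ is a polynomial of bounded degree whose coefficients are continuous in $t$. Density and the bound $\|T_t\|\le1$ now give strong continuity. Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

For $u\in\mathcal U$ and $f\in L_s^r$, integration by parts gives
$$
f^{(k)}(0)=(-1)^{k+1}\int_0^1u^{(r)}f+(-1)^{r+k}\int_0^1uf^{(r)}. \tag{6}
$$

**Lemma 6.**

(i) Let $A,B\ge0$. The inequality $|f^{(k)}(0)|\le A\|f\|_2+B\|f^{(r)}\|_s$ holds on $L_s^r$ if and only if some $u\in\mathcal U$ satisfies $\|u^{(r)}\|_2\le A$ and $\|u\|_{s'}\le B$.

(ii) $\Omega_0(\delta)=\min_{u\in\mathcal U}(\delta\|u^{(r)}\|_2+\|u\|_{s'})$.

*Proof.* Identity (6) gives "if" in (i) and "$\le$" in (ii).

For the converses, view $f^{(k)}(0)$ as a functional on the subspace $\{(f,f^{(r)})\}$ of $L_2\times L_s$. In case (i) it is dominated by the seminorm $(g,h)\mapsto A\|g\|_2+B\|h\|_s$. In case (ii) it is dominated by $(g,h)\mapsto\Omega_0(\delta)\max(\|g\|_2/\delta,\|h\|_s)$. The Hahn–Banach theorem gives $w\in L_2$ and $\ell\in L_s^*$ such that
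$$
f^{(k)}(0)=\int_0^1wf+\ell(f^{(r)}),\qquad f\in L_s^r. \tag{7}
$$
In case (i), $\|w\|_2\le A$ and $\|\ell\|\le B$. In case (ii), $\delta\|w\|_2+\|\ell\|\le\Omega_0(\delta)$.

Define $u$ by $u^{(r)}=(-1)^{k+1}w$ and $u^{(j)}(1)=0$ for $j<r$. Testing (7) on $1,x,\dots,x^{r-1}$ shows that $u\in\mathcal U$. Comparing (6) with (7), we get $\ell(h)=(-1)^{r+k}\int uh$ for every $h\in L_s$. Thus $\|\ell\|=\|u\|_{s'}$, including when $s=\infty$. ∎

By Theorem 1, $S_u$ maps $L_2$ into $C[0,1]$. Applying (6) to $T_tf$ gives
$$
\|S_u\|_{L_2\to L_\infty}\le\|u^{(r)}\|_2,\qquad
|f^{(k)}(t)-S_uf(t)|\le\kappa\,\|u\|_{s'}\|f^{(r)}\|_s. \tag{8}
$$

**(a)** Let $u$ be a minimizer in Lemma 6(ii). By (8),
$$
\Omega_t(\delta)\le\delta\|u^{(r)}\|_2+\kappa\|u\|_{s'}\le\Omega_0(\delta).
$$
The last inequality is strict for $0<t<1$, because then $\kappa<1$ and $u\ne0$. Reflection gives $\Omega_1=\Omega_0$.

**(b)** By Lemma 6(i) and (8), inequality (1) holds if and only if some $u\in\mathcal U$ has $\|u^{(r)}\|_2\le A$ and $\|u\|_{s'}\le B$. For fixed $A$, the set of admissible $B$ in (1) is closed. This gives the formula for $B(A)$, with the minimum attained.

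It remains to show that $u_*$ is the unique minimizer of $\|u^{(r)}\|_2$ on $\mathcal U$, and that $\|u_*^{(r)}\|_2=M$.

For $u\in\mathcal U$, the function $(u-u_*)^{(r)}$ is orthogonal to $\mathcal P_{r-1}$, which contains $u_*^{(r)}$. This proves the first claim.

By (6), $\|u_*^{(r)}\|_2$ is the norm of the functional $P\mapsto P^{(k)}(0)$ on $\mathcal P_{r-1}\subset L_2$. Expanding in orthonormal Legendre polynomials on $[0,1]$ gives Labelle's constant [6]:
$$
\|u_*^{(r)}\|_2^2=\sum_{j=k}^{r-1}(2j+1)\Big(\frac{(j+k)!}{k!\,(j-k)!}\Big)^2=M^2.
$$
The sum telescopes because $(j+k+1)^2-(j-k)^2=(2k+1)(2j+1)$.

**(c)** An operator of norm at most $A$ with finite error $E$ yields (1) with constants $(A,E)$. Hence $E\ge B(A)$. By (8), $S_u$ attains this bound.

**(d)** Let $\|f\|_2\le\delta$ and $\|f^{(r)}\|_s\le1$. The datum $g=0$ is compatible with both $f$ and $-f$, so every $\Phi$ has error at least $\|f^{(k)}\|_\infty$. Thus the infimum is at least $\Omega(\delta)$. By (8), the error of $S_u$ is at most $\delta\|u^{(r)}\|_2+\|u\|_{s'}=\Omega(\delta)$. ∎

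## 4. Proof of Theorem 3

This section is independent of Sections 2 and 3. In (2) we have $\lambda>0$, since $\lambda\|\varphi\|_2^2=\|\varphi^{(r)}\|_2^2>0$. For $r=1$, $\varphi$ is a multiple of $\sin\pi mx$ for an integer $m$, and the claim is clear. Assume $r\ge2$.

### Counting zeros

Let $w\not\equiv0$ solve $w^{(2r)}=(-1)^r\lambda w$. Write $w_j=w^{(j)}$ for $j\ge0$, and extend this notation to all $j\in\mathbb Z$ by
$$
w_{j+2r}=(-1)^r\lambda w_j. \tag{9}
$$
Then $w_j'=w_{j+1}$, and each $w_j$ is entire and not identically zero.

Call $j$ *rising* at an endpoint $e\in\{0,1\}$ if $|w_j(x)|$ increases as $x\in(0,1)$ approaches $e$, for $x$ close enough to $e$. At $e=1$ this means that $w_jw_{j+1}>0$ just to the left of $1$. At $e=0$ it means that $w_jw_{j+1}<0$ just to the right of $0$. The property is $2r$-periodic in $j$. If $w_j(e)=0$, then $j$ is not rising at $e$.

**Lemma 7.** Suppose that $w_j(0)=w_j(1)=0$ for $r\le j\le2r-2$. Then at each endpoint exactly $r$ of the $r+1$ indices $-1,0,\dots,r-1$ are rising. Moreover, all zeros of every $w_j$ in $(0,1)$ are simple.

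*Proof.* Let $\varepsilon_j(e)=1$ if $j$ is rising at $e$, and $\varepsilon_j(e)=0$ otherwise. Put $N_e=\sum_{j=-1}^{2r-2}\varepsilon_j(e)$. By hypothesis only the indices $-1,\dots,r-1$ contribute, so $N_e\le r+1$.

By (9), the product of the $2r$ functions $w_jw_{j+1}$, $-1\le j\le2r-2$, has sign $(-1)^r$ at interior points near $e$. So the number of negative factors and the number of positive factors are both congruent to $r$ modulo $2$. Hence $N_e\equiv r\pmod 2$, and therefore $N_e\le r$.

Let $Z_j$ be the number of zeros of $w_j$ in $(0,1)$, counted with multiplicity. We claim that
$$
Z_{j+1}\ge Z_j+1-\varepsilon_j(0)-\varepsilon_j(1). \tag{10}
$$
Suppose $w_j$ has $d$ distinct zeros in $(0,1)$. They account for $Z_j-d$ zeros of $w_{j+1}$, and they divide $(0,1)$ into $d+1$ open intervals. Discard any interval adjacent to an endpoint at which $j$ is rising. In each remaining interval, $|w_j|$ has an interior maximum, which is a zero of $w_{j+1}$. This proves (10).

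We counted at most one zero in each open interval. So (10) is strict if $w_{j+1}$ has a multiple zero at a point of $(0,1)$ where $w_j\ne0$.

Summing (10) over a period gives $N_0+N_1\ge2r$. Thus $N_0=N_1=r$, and equality holds in (10) for every $j$.

Finally, suppose some $w_i$ has a multiple zero at $x\in(0,1)$. The numbers $w_j(x)$ are not all zero, so by (9) there is a largest $j<i$ with $w_j(x)\ne0$. Then $w_{j+1}(x)=w_{j+2}(x)=0$. This makes (10) strict, a contradiction. ∎

### The endpoint values

Put $y=\varphi^{(r)}$, and define $y_j$, $j\in\mathbb Z$, as above. Then $y_{j-r}=\varphi^{(j)}$ for $j\ge0$, so
$$
y_j(0)=y_j(1)=0\qquad\text{for }-r\le j\le-1\ \text{ and for }\ r\le j\le2r-1. \tag{11}
$$
Write $a_j=y_j(1)$.

**Lemma 8.** The numbers $a_0,\dots,a_{r-1}$ are nonzero and have the same sign. Moreover, $a_l^2>a_{l-1}a_{l+1}$ for $1\le l\le r-2$.

*Proof.* Apply Lemma 7 to $w=y$. The index $-1$ is not rising at $1$, so $0,\dots,r-1$ all are. This gives the first assertion. We may assume that $a_0,\dots,a_{r-1}>0$.

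Now take $w=y'-cy$ with $c=a_{l+1}/a_l$, so that $w_j=y_{j+1}-cy_j$. By (11), $w$ satisfies the hypothesis of Lemma 7, and $w_{-1}(1)=a_0>0$. Since $w_l(1)=0$, the index $l$ is not rising at $1$. Hence $-1,\dots,l-1$ all are. It follows that $w_{-1}(1),\dots,w_{l-1}(1)$ are nonzero and have the same sign. In particular $w_{l-1}(1)=a_l-ca_{l-1}>0$. ∎

Lemma 8 shows that $\varphi^{(r)}(1)\ne0$ for every nonzero solution of (2). So each eigenspace is one-dimensional, and $\varphi(1-x)=\pm\varphi(x)$. Consequently
$$
y_j(0)=\pm(-1)^ja_j, \tag{12}
$$
with a sign $\pm$ that does not depend on $j$.

### A maximum principle

Fix $k$, and define
$$
H_j=y_k^2+2\sum_{i=1}^j(-1)^iy_{k-i}\,y_{k+i},\qquad 0\le j\le r-1 .
$$
Thus $H_0=(\varphi^{(r+k)})^2$. The derivative telescopes:
$$
H_j'=2(-1)^jy_{k-j}\,y_{k+j+1}. \tag{13}
$$
Let $\Lambda$ be the maximum of $H_j(x)$ over all $0\le j\le r-1$ and $0\le x\le1$. Then $\Lambda\ge H_0(1)=a_k^2>0$.

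*Step 1: $H_j(0)=H_j(1)\le a_k^2$ for all $j$.*

The equality follows from (12). Put $b_i=a_{k-i}a_{k+i}$ for $1\le i\le r-1$. By Lemma 8, the $b_i$ are positive and decreasing for $i\le\min(k,r-1-k)$. By (11), they vanish for larger $i$. Hence
$$
H_j(1)=a_k^2-2(b_1-b_2+\dots\pm b_j)\le a_k^2 .
$$

*Step 2: $H_{r-1}\le a_k^2$ on $[0,1]$.*

By (13) and (9), $H_{r-1}'=-2\lambda y_{k-r+1}y_{k-r}$. So $H_{r-1}+\lambda y_{k-r}^2$ is constant. Since $y_{k-r}(1)=0$, we get $H_{r-1}(x)\le H_{r-1}(1)\le a_k^2$.

*Step 3: $H_j(x)<\Lambda$ whenever $j\le r-2$ and $0<x<1$.*

Suppose that $H_j(x)=\Lambda$. Then $H_j'(x)=0$, and (13) leaves two possibilities.

* If $y_{k+j+1}(x)=0$, then $H_{j+1}(x)=H_j(x)$.
* If $y_{k-j}(x)=0$, then $j\ge1$ because $\Lambda>0$, and $H_{j-1}(x)=H_j(x)$.

In either case there is an $l\in\{1,\dots,r-1\}$ such that both $H_{l-1}$ and $H_l$ attain their maximum $\Lambda$ at $x$. Put $g=y_{k-l}$, $h=y_{k+l}$ and $\sigma=2(-1)^l$. Then
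$$
H_l-H_{l-1}=\sigma gh,\qquad H_l'=\sigma gh',\qquad H_{l-1}'=-\sigma g'h,
$$
and all three expressions vanish at $x$.

By Lemma 7 applied to $y$, neither $g$ nor $h$ has a multiple zero at $x$. So $gh=gh'=0$ forces $g(x)=0$, and $gh=g'h=0$ forces $h(x)=0$. Then $g'(x)h'(x)\ne0$, and
$$
H_l''(x)=\sigma g'(x)h'(x)=-H_{l-1}''(x)\ne0 .
$$
One of these two second derivatives is positive, which is impossible at an interior maximum.

*Conclusion.* By Step 3, the value $\Lambda$ is attained either at an endpoint or by $H_{r-1}$. Steps 1 and 2 then give $\Lambda=a_k^2$. Since $r\ge2$, Step 3 applies to $j=0$ and gives
$$
|\varphi^{(r+k)}(x)|<|a_k|=|\varphi^{(r+k)}(1)|=|\varphi^{(r+k)}(0)|,\qquad 0<x<1 .
$$
Theorem 3 is proved. ∎
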